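\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\renewcommand\P{\mathbb P}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cD{\mathcal D}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cR{\mathcal R}
\newcommand\fm{\mathfrak m}
\newcommand\alphahat{\widehat\alpha}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\coker}{coker}

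\begin{document}

\title{Initial degrees and Waldschmidt constants of symmetric sets of points in $\P^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calvo, Huizenga and Szemberg found the Waldschmidt constants of the point configurations in $\P^3$ given by the root systems $D_4,B_4,F_4$ and $H_4$. For each of these configurations and for every $m$, we determine the exact least degree of a surface with multiplicity at least $m$ at all the points. We also compute the Waldschmidt constant of every orbit of the reflection group $W(H_4)$ in $\P^3$. The values are $2$, $18/5$, $6$, $60/7$, $10$ and $12$. For every orbit off the invariant quadric, the associated graded ring of invariants is finitely generated.
\end{abstract}
\keywords{linear series, reflection group, symbolic power, Waldschmidt constant}
\subjclass[2010]{14C20, 14N20, 13A50}
\maketitle

\section{Introduction}
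A basic interpolation problem asks for the least degree of a hypersurface with a prescribed multiplicity at each point of a finite set. Often only the growth rate of this degree is accessible.

\begin{definition}[Initial degrees and the Waldschmidt constant]
Let $Z\subset\P^3$ be a finite set with ideal $I\subset S=\C[x,y,z,w]$. The symbolic power $I^{(m)}$ is generated by the forms of order at least $m$ at every point of $Z$. A pair $(d,m)$ is \emph{effective} if $I^{(m)}_d\neq0$. We write $\alpha_m(Z)$ for the least such $d$. The \emph{Waldschmidt constant} of $Z$ is
$$\alphahat(Z)=\inf_m\frac{\alpha_m(Z)}m=\lim_{m\to\infty}\frac{\alpha_m(Z)}m.$$
\end{definition}

\subsection*{Symmetric sets of points}
Waldschmidt constants of plane configurations defined by reflection groups were studied in \cite{BDHHSS,Calvo}. In $\P^3$, the root systems $D_4,B_4,F_4,H_4$ give sets $\cD_4,\cB_4,\cF_4,\cH_4$ of $12,16,24,60$ points. Calvo, Huizenga and Szemberg \cite{CHS} proved that
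\begin{equation}\label{eq:CHS}
\alphahat(\cD_4)=\alphahat(\cB_4)=2,\qquad\alphahat(\cF_4)=\frac83,\qquad\alphahat(\cH_4)=\frac{18}5.
\end{equation}
Hanumanthu, Huizenga, Kettinger, Merta, Szemberg and Szpond \cite{HHKMSS} then found the constants for the root configurations of $G_{29},G_{31}$ and $G_{32}$. We strengthen \eqref{eq:CHS} by determining every term of the four sequences $\alpha_m$.

\subsection*{The $\cD_4$, $\cB_4$, and $\cF_4$ configurations}
The first two cases are elementary. The third has six exceptional multiplicities.

\begin{theorem}\label{thm:F4}
We have $\alpha_m(\cD_4)=\alpha_m(\cB_4)=2m$ for even $m$, and $\alpha_m(\cD_4)=\alpha_m(\cB_4)=2m+1$ for odd $m$. Moreover,
$$\alpha_m(\cF_4)=\begin{cases}\lceil8m/3\rceil+1&\text{if }m\in\{1,3,4,6,10,15\},\\ \lceil8m/3\rceil&\text{otherwise.}\end{cases}$$
\end{theorem}

This is proved in Sections \ref{sec:D4} and \ref{sec:F4}.

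\subsection*{The $\cH_4$ configuration}
Our main result is the following.

\begin{theorem}\label{thm:H4}
We have $\alpha_2(\cH_4)=10$ and $\alpha_8(\cH_4)=31$. For every other $m\geq1$,
$$\alpha_m(\cH_4)=\frac{18m+e_m}5,\qquad\text{where}\qquad
\begin{array}{c|cccccccccc}
m\bmod10&0&1&2&3&4&5&6&7&8&9\\\hline
e_m&0&12&4&6&8&5&12&9&6&13
\end{array}$$
\end{theorem}

Thus the sequence begins $6,10,12,16,19,24,27,31,35,36,42,44$. Forms invariant under $G=W(H_4)$ suffice to compute its growth rate, but they miss most of its terms. For example, an invariant of order at least $5$ has degree at least $24$, whereas $\alpha_5=19$. In Section \ref{sec:H4} we find the missing forms in non-trivial representations. The lower bounds combine positivity of real invariants with a study of the base locus.

\subsection*{Other orbits of $W(H_4)$}
Put $h=x^2+y^2+z^2+w^2$. To a non-zero vector $p\in\C^4$ we attach its stabilizer $G_p$, the orbit $Z_p\subset\P^3$ of $[p]$, and the ring
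$$R_p=\bigoplus_{m\geq0}\frac{S^G\cap I([p])^m}{S^G\cap I([p])^{m+1}}.$$
When $p$ is a root, $R_p$ is finitely generated by \cite{CHS}. In Section \ref{sec:orbits} we treat the remaining orbits.

\begin{theorem}\label{thm:orbits}
If $h(p)=0$, then $\alphahat(Z_p)=2$. If $h(p)\neq0$, then $R_p$ is finitely generated and $\alphahat(Z_p)$ depends only on the type of $G_p$:
$$\renewcommand\arraystretch{1.2}\begin{array}{c|ccccccccc}
G_p&1&A_1&A_1\times A_1&A_2&I_2(5)&A_1\times A_2&A_1\times I_2(5)&A_3&H_3\\\hline
\#Z_p&7200&3600&1800&1200&720&600&360&300&60\\
\alphahat(Z_p)&12&12&10&10&60/7&6&6&6&18/5
\end{array}$$
\end{theorem}

The last column is the result of \cite{CHS}. The column $A_3$ corresponds to the vertices of the $120$-cell.

\begin{remark}
Our results on $H_4$ use the description of $R_p$ at a root from \cite{CHS}, which was obtained with Macaulay2 and is recalled in Theorem \ref{thm:CHS}. No further machine computation is needed. We do not determine the full Hilbert functions of the ideals $I^{(m)}$, nor whether $R_p$ is finitely generated when $h(p)=0$.
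\end{remark}

\section{Lines and interpolation}\label{sec:lines}
Sums of effective pairs are effective. If $(d,m)$ is effective and $m\geq1$, then so are $(d+1,m)$ and, by differentiation, $(d-1,m-1)$. The next lemma is standard. It follows from B\'ezout's theorem in a general plane through the line.

\begin{lemma}\label{lem:bezout}
A form of degree $d$ and order at least $m$ at $n\geq2$ points of a line has order at least $\lceil(nm-d)/(n-1)\rceil$ along that line.
\end{lemma}

Such lines make the interpolation conditions dependent. The resulting correction to the expected dimension is familiar for general points, see \cite{BDP}. We need an equivariant version for special points.

Let $\cL$ be a set of lines, each containing exactly $n\geq2$ points of $Z$. Suppose there is an integer $c\geq1$ such that, whenever $p\in L\cap Z$ and $L\in\cL$, some cone of degree $c$ with vertex $p$ contains the other lines of $\cL$ through $p$ but not $L$. Fix $d,m,\ell\geq1$ such that
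$$r_k:=n(m-k)-(d-k+1)>0\quad\text{for }0\leq k<\ell,$$
and put
$$J=\bigoplus_{p\in Z}\mathcal O_p(d)/\fm_p^m,\qquad
Q_L=\coker\Big(S_d\to\bigoplus_{p\in L\cap Z}\mathcal O_p(d)/(\fm_p^m+I_L^\ell)\Big),\qquad Q=\bigoplus_{L\in\cL}Q_L.$$

\begin{lemma}\label{lem:count}
Let $s=\lceil r_0/n\rceil$. Assume that $d\geq m$ and $m-s\geq(c+1)\ell-1$. Then $\dim Q_L=\sum_{k<\ell}(k+1)r_k$ and
$$\dim I^{(m)}_d\geq\dim S_d-\dim J+\dim Q.$$
For a finite linear group preserving $Z$ and $\cL$, the same inequality holds for the multiplicities of each irreducible representation.
\end{lemma}
\begin{proof}
The space $Q_L$ splits according to the monomials of degree $k<\ell$ in two equations of $L$. Each summand is the cokernel of the map taking a binary form of degree $d-k$ to its jets of length $m-k$ at $n$ points. It has dimension $r_k$. As $r_k\leq ns$, these binary forms realize arbitrary jets of length $m-k-s$. So $Q_L$ is spanned by the images of the ideals $\fm_p^{m-s}$.

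Take affine coordinates centered at $p$, and let $q$ be the equation of the cone above. A form of degree $e\geq m-s$ in these coordinates is congruent modulo $I_L^\ell$ to a multiple of $q^\ell$ of degree $e$, because $e-c\ell\geq\ell-1$. As a jet at $p$, this multiple maps to zero in $Q_{L'}$ for $L'\neq L$. Hence the second map in the complex $S_d\to J\to Q$ is surjective. The kernel of the first is $I^{(m)}_d$, and both maps are equivariant.
\end{proof}

\begin{notation}\label{not:cubic}
We often restrict forms to the complex sphere $\Omega=\{h=1\}\subset\C^4$, which preserves orders of vanishing. The \emph{degree} of an even polynomial function on $\Omega$ is the least degree of a form restricting to it. Given functions $B,C,D$ on $\Omega$, we always put
\begin{equation}\label{eq:HT}
H=C-B^2,\quad T=D-3BC+2B^3,\qquad\text{so that}\qquad C=B^2+H,\quad D=B^3+3BH+T.
\end{equation}
These are the translation invariants of the cubic $Y^3+3BY^2+3CY+D$. We assign \emph{weights} $1,2,3$ to $B,C,D$, and hence to $B,H,T$. A \emph{triangular substitution} adds to $B$ a constant, to $C$ an affine function of $B$, and to $D$ an affine function of $B,C$. It changes $H$ and $T$ only by terms of lower weight.
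\end{notation}

\section{The $D_4$ and $B_4$ configurations}\label{sec:D4}
The set $\cD_4$ consists of the permutations of $(1:\pm1:0:0)$, and $\cB_4$ contains in addition the four coordinate points. The form $xyzw$ makes $(4,2)$ effective for $\cB_4$, and $(3,1)$ is effective because $20>16$. By \eqref{eq:CHS}, it remains to exclude $(2m,m)$ for $\cD_4$ when $m$ is odd.

The six points of $\cD_4$ in a coordinate plane are the pairwise intersections of four lines. A curve of degree $2m$ with multiplicity at least $m$ at them contains these lines, and removing the lines replaces $m$ by $m-2$. For odd $m$ this ends with a conic containing four lines, so no such curve exists. A form realizing $(2m,m)$ is therefore divisible by $xyzw$. Division again replaces $m$ by $m-2$, and we end with a non-zero quadric divisible by $xyzw$, which is absurd.

\section{The $F_4$ configuration}\label{sec:F4}
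The set $\cF_4$ consists of $\cB_4$ and the points $(1:\pm1:\pm1:\pm1)$. Its orthogonal symmetries act transitively on it. The union of the $24$ dual planes has multiplicity exactly $9$ at each point, so $(24,9)$ is effective. Since $35>24$, so is $(4,1)$.

\subsection{Construction of surfaces}
There are $18$ lines containing four points of $\cF_4$, with three independent ones through each point. Lemma \ref{lem:count} applies with $n=4$ and $c=1$:
$$\begin{array}{c|c|l}
(d,m)&\ell&\dim S_d-\dim J+\dim Q\\\hline
(6,2)&1&84-96+18\cdot1=6\\
(9,3)&1&220-240+18\cdot2=16\\
(14,5)&2&680-840+18(5+2\cdot2)=2\\
(17,6)&2&1140-1344+18(6+2\cdot3)=12
\end{array}$$
So these four pairs are effective. Four more come from explicit formulas.

\begin{proposition}
The pairs $(32,12)$, $(19,7)$, $(35,13)$ and $(22,8)$ are effective for $\cF_4$.
\end{proposition}
\begin{proof}
Let $\sigma_i$ be the elementary symmetric functions of $x^2,y^2,z^2,w^2$. Let $\theta_1,\theta_2,\theta_3$ be the three quartics obtained from $x^2y^2+z^2w^2$ by permuting the variables. On $\Omega$, with $X=Y+2\sigma_3$, put
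$$q_+(Y)=(X^2-4\sigma_4)(X-\sigma_2+\tfrac14),\qquad q_-(Y)=\prod_i(X-\theta_i).$$
The classical formula for the cubic resolvent of a quartic says that $q_+-q_-=Y^2/4$. So we can define $B,C,D$ by
$$q_\pm=Y^3+3(B\pm\epsilon)Y^2+3CY+D,\qquad\epsilon=1/24.$$
The forms $h,\theta_1,\theta_2,\theta_3$ have no common zero in $\P^3$, so they are algebraically independent. The roots of $q_\pm$ determine $\sigma_3$ and the $\theta_i$ up to finitely many choices. Hence $B,C,D$ are algebraically independent too.

The function $B$ has degree at most $6$. The translation invariants of $q_-$ are quadratic and cubic in the $\theta_i$. After the triangular substitution replacing $B-\epsilon$ by $B$, we find that $H$ and $T$ have degrees at most $8$ and $12$. Thus a monomial in $B,H,T$ of weight $r$ with $j$ factors $B$ has degree at most $4r+2j$.

The roots $\pm2xyzw-2\sigma_3$ and $\sigma_2-\frac14-2\sigma_3$ of $q_+$ have order at least $2$ at the points of $\cD_4$. The roots $\theta_i-2\sigma_3$ of $q_-$ have order at least $2$ at the other twelve points. Therefore $B^2-\epsilon^2,C,D$ have orders at least $2,4,6$ on all of $\cF_4$, and $dB,dC,dD$ have orders at least $1,3,5$.

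The function $D^2-C^3$ has order at least $12$. Its expression in $B,H,T$ has no term $B^6$, so its degree is at most $32$. This gives the first pair.

Next consider the following non-zero differential forms on $\Omega$:
\begin{align*}
\omega_0&=2(C-B^2+\epsilon^2)\,dD-3(D-BC)\,dC+6(BD-C^2)\,dB,\\
\omega_1&=-C^2\,dD+3CD\,dC-(C^3+2D^2)\,dB.
\end{align*}
They have orders at least $7$ and $13$ on $\cF_4$. Substituting \eqref{eq:HT} gives
$$\omega_0=2H\,dT-3T\,dH+2\epsilon^2dD,\qquad\omega_1=B^3(2T\,dB-B\,dT)+\omega',$$
where each term of $\omega'$ has weight $7$ and at most three factors $B$ or $dB$.

For homogeneous $f,g$, the Euler field annihilates $(\deg f)f\,dg-(\deg g)g\,df$. We apply this to $(H,T)$, to $(B,T)$, and to $(h,g)$, where it extends $2\,dg$ from $\Omega$. It follows that $\omega_0$ and $\omega_1$ extend to forms $\sum A_i\,dx_i$ on $\C^4$ with $\sum x_iA_i=0$, whose coefficients are homogeneous of degrees $19$ and $35$ respectively. As the radial component is zero, the $A_i$ have orders at least $7$ and $13$. This gives the next two pairs.

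Finally, take the $A_i$ belonging to $\omega_0$. The vector field $A=\sum A_i\partial_i$ is tangent to $\Omega$, and each $\theta_j|_\Omega$ is critical at every point of $\cF_4$. So $A(\theta_j)$ has degree $22$ and order at least $8$. It is non-zero for some $j$, because $A\neq0$ and $A(h)=0$.
\end{proof}

Taking sums, $(\lceil8m/3\rceil,m)$ is effective for $m=9,19,2,12,13,5,24,7,8$. Adding multiples of $(24,9)$ covers every $m$ other than $1,3,4,6,10,15$. For these we have the effective pairs $(4,1)$, $(9,3)$, $(12,4)$, $(17,6)$, $(28,10)$ and $(41,15)$.

\subsection{The exceptional multiplicities}
By \eqref{eq:CHS}, it remains to exclude $(3,1)$, $(8,3)$, $(11,4)$, $(16,6)$, $(27,10)$ and $(40,15)$. We use the restriction to the plane $w=0$ from \cite[Section 4]{CHS}.

Say that a curve in this plane has \emph{type} $(a;b_1,b_2,b_3)$ if it has degree $a$ and multiplicity at least $b_1$ at the six permutations of $(1:\pm1:0)$, at least $b_2$ at the three coordinate points, and at least $b_3$ at the four points $(1:\pm1:\pm1)$. The four lines $x\pm y\pm z=0$ each contain three points of $\cF_4$ and form a curve of type $(4;2,0,0)$. The three coordinate lines each contain four points and form a curve of type $(3;1,2,0)$. Each point $(1:\pm1:\pm1:0)$ lies on a line of $\P^3$ through three points of $\cF_4$.

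Suppose that $F$ realizes $(d,m)$ and does not vanish on the plane. Put $k=\lceil(3m-d)/2\rceil$ and $\ell=\lceil(4m-d)/3\rceil$. Removing the lines forced by Lemma \ref{lem:bezout} leaves a curve of type
$$(d-4k-3\ell;\ m-2k-\ell,\ m-2\ell,\ k).$$
For $(11,4),(16,6),(27,10),(40,15)$ these types are
$$(1;0,0,1),\qquad(3;1,0,1),\qquad(4;1,0,2),\qquad(7;2,1,3).$$
The first is clearly impossible. For the second we may take an eigenvector of the sign changes, so up to permutation either $xyz$ or $x(ax^2+by^2+cz^2)$. The former misses $(1:1:1)$, and the latter needs $a+b=a+c=a+b+c=0$. In the last two cases B\'ezout's theorem forces the curve to contain the six lines $x=\pm y$, $x=\pm z$, $y=\pm z$. This is impossible for a quartic, and for the septic it leaves a line through six non-collinear points.

By symmetry, in all four cases $F$ vanishes on the $24$ dual planes. This excludes $(11,4)$ and $(16,6)$, and therefore also $(8,3)$ and $(40,15)$. It reduces $(27,10)$ to $(3,1)$. A cubic through $\cF_4$ contains the $18$ four-point lines, so it is singular at all $24$ points. Its square would make $(11,4)$ effective. This completes the proof of Theorem \ref{thm:F4}.

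\section{The $H_4$ configuration}\label{sec:H4}

\subsection{The configuration and its invariants}\label{ssec:setup}
Let $\Gamma\subset\SL(U)$, $U=\C^2$, be the binary icosahedral group, and let $\phi$ be its invariant of degree $12$. We use the quaternionic model, in which $\C^4=\operatorname{End}(U)\cong U\otimes U$, the form $h$ is the determinant, and the roots are the elements of $\Gamma$. The rotations in $G$ come from $\Gamma\times\Gamma$.

The cosets of the subgroups of order $10$ in $\Gamma$ span a set $\cL$ of $72$ lines, each containing five points of $\cH_4$. The six lines through a point have the directions of the vertex axes of an icosahedron, which lie on no conic. Each $L\in\cL$ is spanned by $a\otimes b$ and $a'\otimes b'$, where $a,b$ are zeros of $\phi$ and the prime denotes the antipodal zero. Its pointwise stabilizer has type $I_2(5)$. We take coordinates $\xi,\eta,\zeta,\bar\zeta$ dual, up to scale, to $a\otimes b$, $a'\otimes b'$, $a'\otimes b$, $a\otimes b'$. Then $L=\{\zeta=\bar\zeta=0\}$, the five points are given by $\xi^5=\eta^5$, and the invariants of the pointwise stabilizer are generated by $\xi,\eta,\zeta\bar\zeta,\zeta^5+\bar\zeta^5$.

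The following is contained in \cite[Section 5]{CHS}, where $B=f_{12}$, $H=-f_{20}$ and $T=2f_{30}$.

\begin{theorem}[\cite{CHS}]\label{thm:CHS}
We have $S^G=\C[h,B,H,T]$ with real forms $B,H,T$ of degrees $12,20,30$ and orders $2,4,6$ on $\cH_4$. The forms
$$C=B^2+h^2H,\qquad D=B^3+3h^2BH+h^3T$$
have orders $6$ and $10$. At a root $p$, the ring $R_p$ is generated by the classes of twelve invariants, whose degrees and orders are
$$(2,0),(12,2),(20,4),(24,6),(30,6),(32,8),(36,10),(42,10),(44,12),(54,14),(60,16),(66,18).$$
Up to scale, those of degrees $2,36,44,66$ are $h$, $D$,
$$f_{44}=(BD-C^2)/h^2\quad\text{and}\quad f_{66}=(D^2-3BCD+2C^3)/h^3.$$
\end{theorem}

On $\Omega$ the relations \eqref{eq:HT} hold, and $\Omega/G$ is the affine space with coordinates $B,C,D$.

\begin{remark}\label{rem:monomial}
Let $y_1,y_2,y_3$ be local coordinates on $\Omega/G$ at the image of $p$. Suppose that $\ord_py_i\geq w_i$ and $w_1w_2w_3=|G_p|$. The surfaces $y_i=0$ meet at $p$ with multiplicity $|G_p|$. Hence the orders are exactly $w_i$ and the leading forms have no non-trivial common zero, so they are algebraically independent. Thus the order of a polynomial in the $y_i$ is the least order of its monomials. This applies to $B,C,D$ at a root, and the same argument works on a surface.
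\end{remark}

\subsection{The branch locus}
The next parametrization is, up to scaling, Shcherbak's parametrization of the $H_4$ discriminant \cite{Sh}. We derive it in the coordinates of Theorem \ref{thm:CHS}.

\begin{lemma}\label{lem:mirror}
Let $\Pi$ be a reflecting hyperplane. After replacing $(B,H,T)$ by $(\mu B,\mu^2H,\mu^3T)$ for some real $\mu\neq0$, there is a function $b$ such that $B,b$ are coordinates on $(\Pi\cap\Omega)/W(H_3)$ and
\begin{equation}\label{eq:mirror}
C=5b^3-b^4-2Bb^2,\qquad D=2b^6-9b^5+3Bb^4\qquad\text{on }\Pi\cap\Omega.
\end{equation}
Hence the branch locus of $\Omega\to\Omega/G$ is the set where
$$P(t)=t^6-6t^5+3Bt^4+3Ct^2+D$$
and $P'(t)/t$ have a common zero.
\end{lemma}
\begin{proof}
Choose real basic invariants $b,c$ of $W(H_3)$, of degrees $6,10$, vanishing at the $15$ points of $\cH_4\cap\Pi$. These points have stabilizer $A_1\times A_1$ in $W(H_3)$. So $b,c$ have order $2$ there and Remark \ref{rem:monomial} applies.

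For degree reasons $B=c_1+\beta b^2$ on $\Pi\cap\Omega$, with $c_1$ linear in $b,c$. The condition $\ord C\geq6$, and then the condition $\ord D\geq10$, force
$$H=-c_1^2-\gamma b^3,\qquad T=2c_1^3+3\gamma b^3c_1+2\delta b^5$$
with real $\beta,\gamma,\delta$. The map $\Pi/W(H_3)\to\C^4/G$ is finite and generically injective. Finiteness shows that $c_1$ is not a multiple of $b$, so we may take $c=c_1$. Finiteness over $h=0$ shows that $(\beta,\delta)\neq(0,0)$.

The differential of $(b,c)\mapsto(B,H,T)$ drops rank exactly where
$$b=0\qquad\text{or}\qquad3\gamma b-4\beta c=(5\delta-3\beta\gamma)b^3=0.$$
Now $\Pi$ contains projective lines with pointwise stabilizers of types $A_2$ and $I_2(5)$. At their general points the stabilizer in $W(H_3)$ is trivial, and all $G$-invariants have zero derivative normal to the line. So the rank drops along two distinct curves, which gives $5\delta=3\beta\gamma$. Hence $\beta\neq0$. Also $\gamma\neq0$, since otherwise the map would be even in $b$. Real rescalings now give $(\beta,\gamma,\delta)=(-1,-5,3)$, and \eqref{eq:mirror} follows from \eqref{eq:HT}. These equations say exactly that $b$ is a common zero of $P$ and $P'/t$.
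\end{proof}

We keep this normalization from now on. By Lemma \ref{lem:bezout}, $C$ and $D$ have orders at least $2$ and $4$ along the lines of $\cL$. So these lines form the preimage in $\Omega$ of the axis $C=D=0$.

\begin{lemma}\label{lem:offlines}
Let $p\in\Omega$ lie on no line of $\cL$, and let $t_i$ be the non-zero roots of $P$ at $p$, with multiplicities $\lambda_i$. Then $G_p$ has type $\prod A_{\lambda_i-1}$. Let $w_1\leq w_2\leq w_3$ be its degrees as a reflection group on $T_p\Omega$. After a triangular substitution, $B,C,D$ have orders $w_1,w_2,w_3$ at $p$.
\end{lemma}
\begin{proof}
Since $P(t)-P(-t)=-12t^5$, the numbers $t_i^2$ are distinct. We claim that $\sum(\lambda_i-1)\leq3$. This is clear if $0$ is a root, as it is then a multiple root. Otherwise the reciprocals of the roots have vanishing first and third power sums. This excludes a single root, and with only two distinct roots it would force $t_1=-t_2$.

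Consider the affine functions $P^{(j)}(t_i)$ of $B,C,D$, for $0\leq j\leq\lambda_i-2$. Their differentials are independent by Hermite interpolation in the variable $t^2$. Thus $P$ deforms its multiple roots $t_i$ versally. Ordering the roots near each $t_i$ therefore gives a smooth germ, which covers $\Omega/G$ with reflection group $\prod A_{\lambda_i-1}$. By Lemma \ref{lem:mirror} it has the same branch divisor as the germ $(\Omega,p)$, and both have ramification index $2$. By purity of the branch locus the two covers are isomorphic.

In particular these roots are holomorphic on $(\Omega,p)$, so $\ord_pP^{(j)}(t_i)\geq\lambda_i-j$. For $k\geq2$, the number $r$ of these functions with $\lambda_i-j\geq k$ equals the number of degrees of $G_p$ which are at least $k$. By Hermite interpolation again, their coefficient matrix with respect to the last $r$ of the variables $B,C,D$ is invertible. Gaussian elimination gives the substitution, and Remark \ref{rem:monomial} gives the exact orders.
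\end{proof}

\begin{lemma}\label{lem:onlines}
The invariant $K=4BD-3C^2$ has order $5$ along each $L\in\cL$. At a general point of $L$, the leading forms of $C$ and $K$ are non-zero multiples of $\zeta\bar\zeta$ and $\zeta^5+\bar\zeta^5$.
\end{lemma}
\begin{proof}
The order of $K$ is at least $4$, and its part of order $4$ is a multiple of $(\zeta\bar\zeta)^2$. Take a reflecting hyperplane containing $L$. By \eqref{eq:mirror}, $b$ vanishes on $L$ and $b^5$ divides the restriction of $K$. As $\zeta\bar\zeta$ is not identically zero on this hyperplane, the part of order $4$ vanishes. Now apply Remark \ref{rem:monomial} to $B-B(p),C,K$ at a general $p\in L$, with $(w_1,w_2,w_3)=(1,2,5)$.
\end{proof}

\subsection{Construction of surfaces}
\begin{proposition}\label{prop:exist}
The pairs $(12,3)$, $(16,4)$, $(19,5)$ and $(27,7)$ are effective for $\cH_4$.
\end{proposition}
\begin{proof}
Put $U_k=\Sym^kU$, and let $U'$ be the Galois conjugate of $U$. Denote the irreducible representations of $\Gamma/\{\pm1\}$ by $\mathbf1,\mathbf3=U_2,\mathbf3',\mathbf4,\mathbf5=U_4$. The multiplicity $n_k(\rho)$ of $\rho$ in $U_k$ is classical (see \cite{GV}). We have
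$$\sum_kn_k(\rho)t^k=\frac{\sum_et^e}{(1-t^{12})(1-t^{20})},$$
where $e$ runs through the following lists:
$$\begin{array}{c|l||c|l}
\mathbf1&0,30&\mathbf3&2,10,12,18,20,28\\
U&1,11,19,29&\mathbf3'&6,10,14,16,20,24\\
U'&7,13,17,23&\mathbf4&6,8,12,14,16,18,22,24\\
U_3&3,9,11,13,17,19,21,27&\mathbf5&4,8,10,12,14,16,18,20,22,26
\end{array}$$
We apply Lemma \ref{lem:count}, with $n=5$ and $c=2$, to representations $\rho\boxtimes\sigma$ of $\Gamma\times\Gamma$. The multiplicities are as follows, and the first row needs no correction from lines.
$$\begin{array}{c|c|l|c|ccc}
(d,m)&\rho\boxtimes\sigma&\rho\otimes\sigma&\ell&S_d&J&Q\\\hline
(12,3)&\mathbf1\boxtimes\mathbf4&\mathbf4&-&1&0&-\\
(16,4)&\mathbf5\boxtimes\mathbf5&\mathbf1+\mathbf3+\mathbf3'+2\cdot\mathbf4+2\cdot\mathbf5&1&9&9&\geq1\\
(19,5)&U'\boxtimes U'&\mathbf1+\mathbf3'&1&4&4&\geq1\\
(27,7)&U_3\boxtimes U_3&\mathbf1+\mathbf3+\mathbf3'+\mathbf4+\mathbf5&2&20&25&\geq6
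\end{array}$$
In each row the alternating sum is positive, so it only remains to justify the last three columns.

The space $S_d$ is the sum of the $U_k\boxtimes U_k$ with $k\leq d$ and $k\equiv d\pmod2$. So its entry is $\sum n_k(\rho)n_k(\sigma)$, taken over these $k$.

The space $J$ is induced from $\bigoplus_{j<m}\Sym^jU_2$, where $\Sym^jU_2=U_{2j}\oplus U_{2j-4}\oplus\cdots$. For $m=3,4,5,7$ this sum contains $(\mathbf1,\mathbf3,\mathbf3',\mathbf4,\mathbf5)$ with multiplicities
$$(2,1,0,0,1),\qquad(2,2,1,1,1),\qquad(3,2,1,2,3),\qquad(5,5,3,5,7).$$
By Frobenius reciprocity, pairing these with $\rho\otimes\sigma$ gives the column $J$.

The stabilizer of $L$ in $\Gamma\times\Gamma$ contains $(\Z/10)^2$ with index two, and the other coset inverts its characters. We label characters so that $\xi,\eta,\zeta,\bar\zeta$ have characters $(1,1),(-1,-1),(1,-1),(-1,1)$. Each summand of $Q_L$ is a first cohomology group on $L$, and \v Cech cohomology gives the basis
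$$(\xi^5-\eta^5)^{m-k}\xi^{-i}\eta^{-j}\zeta^a\bar\zeta^b,\qquad a+b=k<\ell,\quad i,j\geq1,\quad i+j=r_k+1.$$
This element has character $(v+a-b,v-a+b)$, where $v=5(m-k)+j-i\bmod10$. A pair of basis elements with distinct opposite characters occurring in $\rho\boxtimes\sigma$ contributes a copy of $\rho\boxtimes\sigma$ to $Q$. The characters of $\Z/10$ in $\mathbf5$, $U'$, $U_3$ are $\{0,\pm2,\pm4\}$, $\{\pm3\}$, $\{\pm1,\pm3\}$ respectively.

For $(16,4)$ we have $r_0=3$, and $v=\pm2$ gives one pair. For $(19,5)$ we have $r_0=5$, and $v=\pm3$ gives one pair. For $(27,7)$ we have $r_0=7$ and $r_1=3$. When $k=0$, the values $v=-1,1,3,5,7,9,11$ give three pairs. When $k=1$, the values $v=0,\pm2$ with $a-b=\pm1$ give three more.
\end{proof}

Counting conditions gives $(6,1)$ and $(10,2)$, since $84>60$ and $286>240$. Theorem \ref{thm:CHS} gives $(24,6)$, $(36,10)$, $(44,12)$ and $(66,18)$. A derivative of $D$ gives $(35,9)$, and $(31,8)=(12,3)+(19,5)$. Multiplying by powers of $D$, we obtain all the upper bounds in Theorem \ref{thm:H4}.

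\subsection{Lower bounds from positivity}
Call $5d-18m$ the \emph{excess} of $(d,m)$. It is non-negative for effective pairs by \eqref{eq:CHS}. We use the standard invariant sum of squares attached to a real representation; compare \cite{GP}.

\begin{proposition}\label{prop:sos}
No pair of excess $1$, $3$ or $7$ is effective for $\cH_4$. Neither is $(9,2)$.
\end{proposition}
\begin{proof}
We first show that $f_{44}$ and $f_{66}$ change sign on $\R^4$. Consider the points
$$(B,C,D)=(\lambda,-\lambda^2/3,\lambda^3/5)\quad\text{and}\quad(55\mu,-800\mu^2,6400\mu^3),\qquad\lambda=(15/8)^2,\quad\mu=5/81.$$
At the first, $P$ has the quadruple root $15/8$. At the second, $P=(t-\frac{20}9)^3(t+\frac59)^2(t-\frac49)$. By Lemma \ref{lem:offlines} their preimages in $\Omega$ have stabilizers of rank three, so they are real. Both $f_{44}$ and $f_{66}$ are positive at the first point and negative at the second. Both are coprime to $D$, so each changes sign near some non-zero real point at which $D\neq0$.

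Now let $(d,m)$ be effective. Take a real basis $F_i$ of $I^{(m)}_d$ which is orthonormal for a $G$-invariant inner product. Then $N=\sum F_i^2$ is a non-zero, non-negative invariant. By Theorem \ref{thm:CHS}, it is a combination of monomials in the twelve generators, each of degree $2d$ and order at least $2m$. There is no such monomial for $(d,m)=(9,2)$.

The generators $D,f_{44},f_{66},h$ have excesses $0,4,6,10$. The others have even excess, equal to $12$ or at least $16$. Let $(d,m)$ have excess $e\leq7$. A monomial of degree $2d$ and order greater than $2m$ would have negative excess, so every monomial in $N$ has excess exactly $2e$.

For $e=1$ there is no such monomial. For $e=3$, the form $N$ is a constant multiple of $D^af_{66}$, which changes sign. For $e=7$ we get
$$N=D^af_{44}(c_1hD^3+c_2f_{44}f_{66}),\qquad a\in\Z,\quad c_1,c_2\in\R.$$
This changes sign with $f_{44}$ if $c_1\neq0$, and with $f_{66}$ if $c_1=0$.
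\end{proof}

\subsection{Lower bounds from the base locus}
In this subsection $M=I^{(m)}_d$ is assumed to be non-zero. As in \cite{CHS}, we use the norm $N(F)=\prod_{g\in G}gF$.

The form $D$ is irreducible in $S^G$ and does not vanish on a reflecting hyperplane. So it is square-free in $S$, and $G$ permutes its irreducible factors transitively. Since $M$ is $G$-stable, either $D$ divides every element of $M$, or $N(F)$ is coprime to $D$ for general $F\in M$.

\begin{lemma}\label{lem:fixed}
Put $\ell=\lceil(5m-d)/4\rceil$. If $3d<10m+3\ell$, then $D$ divides every element of $M$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:bezout}, and by passing to the norm, it suffices to show that every $g\in\C[B,C,D]$ not divisible by $D$ satisfies
\begin{equation}\label{eq:ineq}
3\deg g\geq10\ord_pg+3\ord_Lg,
\end{equation}
where $p$ is a root and $L\in\cL$. The degree is read off from the monomials in $B,H,T$, and $\ord_p$ from those in $B,C,D$. By Lemma \ref{lem:onlines}, $\ord_L$ is read off from the monomials in $B^{\pm1},C,K$. We may therefore replace $g$ by a weight component not divisible by $D$.

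The irreducible polynomial
$$\Delta=T^2+4H^3=D^2-6BCD+4C^3+B^2K$$
has degree $60$ and orders $16$ and $5$, so it satisfies \eqref{eq:ineq}. Both sides of \eqref{eq:ineq} are additive on products. Hence we may also assume that $\Delta$ does not divide $g$.

Let $r$ be the weight of $g$, and let $j$ be the highest exponent of $B$ in its expression in $B,H,T$. Then $\deg g=10r+2j$. Its expression in $B,C,D$ contains a monomial $B^aC^b$, so $\ord_pg\leq2a+6b\leq3r$. Parametrize $\Delta=0$ by $H=-s^2$ and $T=2s^3$. Then
$$C=(B-s)(B+s),\qquad K=(B-s)^3(B+3s).$$
So $g$ restricts to a non-zero polynomial of degree at most $j$ in $B$, which vanishes to order at least $\frac12\ord_Lg$ along $B=s$. Thus $\ord_Lg\leq2j$, and \eqref{eq:ineq} follows.
\end{proof}

The pairs $(30,8)$ and $(34,9)$ are not excluded by these arguments. For them we need a second family of lines. On the quadric $h=0$, the form $B$ restricts to a non-zero multiple of $\phi\otimes\phi$. So $h=B=0$ is a reduced union $\Lambda$ of $24$ lines, which $G$ permutes transitively.

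\begin{lemma}\label{lem:cusp}
Suppose that $d<36$, and that all elements of $M$ have order at least $3$ along $\cL$ and at least $k$ along $\Lambda$. Then there is an integer $n$ with
$$\frac{5m-d+2k}2\leq n\leq\frac{d-2k}4.$$
If the left side exceeds $6$, then no element of $M$ has a term $\zeta^3$ or $\bar\zeta^3$ in its expansion along a line of $\cL$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:onlines}, the Newton polygon of $4BD=K+3C^2$ in $\zeta,\bar\zeta$ at a general point of $L$ has vertices $(5,0),(2,2),(0,5)$. So the surface $D=0$ has two cuspidal branches along $L$. One of them defines an integer-valued valuation $\nu$ with
$$\nu(\zeta)=2,\qquad\nu(\bar\zeta)=3,\qquad\nu(C)=5.$$
Non-zero polynomials in $B$ have value $0$, as $B$ is not constant on $L\cap\Omega$.

Let $F\in M$ be general and put $n=\nu(F)$. Since $d<36$, the norm $N(F)$ restricts to a non-zero polynomial in $B,C$ on $D=0$. All translates of $F$ have value $n$, so $\nu(N(F))=n|G|$. Hence this polynomial contains a monomial $B^{a|G|}C^{n|G|/5}$ with rational $a\geq0$. The order at a root gives
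$$2a+6n/5\geq m.$$

The forms $h,B$ are transverse coordinates at a general point of $\Lambda$, and $H,T$ are algebraically independent on the cone over each of its lines. So every monomial of $N(F)$ in $h,B,H,T$ has at least $k|G|$ factors $h$ or $B$. Giving $h$ weight zero, the degree of such a monomial is ten times its weight plus twice the number of these factors. Thus all weights in $N(F)$ are at most $(d-2k)|G|/10$, and
$$10a+4n\leq d-2k.$$
The two displayed inequalities and $a\geq0$ give the bounds on $n$. Finally, a term $\zeta^3$ in an element of $M$ would give $n=6$, and a reflection exchanges $\zeta$ and $\bar\zeta$.
\end{proof}

The next proof uses the classical fact that an icosahedrally equivariant self-map of $\P^1$ is the identity or has degree at least $11$, see \cite{DM}. It can also be read off from the row $U$ in the proof of Proposition \ref{prop:exist}.

\begin{lemma}\label{lem:isotropic}
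Suppose that $F\in S_d$ has order at least $3$ along $\cL$, and that $d<36$. Then $F$ vanishes on $\Lambda$. It has order at least $2$ along $\Lambda$ if $d=30$, and also if $d=34$ and $F$ has no terms $\zeta^3,\bar\zeta^3$ along any line of $\cL$.
\end{lemma}
\begin{proof}
By symmetry it suffices to treat the line $\P(U\otimes b)$, where $\phi(b)=0$. Write points as $v\otimes b+u\otimes b'$, and expand $F=F_0(v)+F_1(v,u)+\cdots$ by degree in $u$. For each of the twelve zeros $a$ of $\phi$, the conditions $v\in\C a$, $u\in\C a'$ define a line of $\cL$. Hence $\phi^3$ divides $F_0$, so $F_0=0$. Likewise $\phi(v)^2$ divides $F_1$, and we can write
$$F_1=\phi(v)^2\,\psi(v)\wedge u,$$
where $\psi:U\to U$ is homogeneous of degree $d-25$. Moreover $F_1(v,a')$ vanishes to order at least $3$ at $v=a$, and to order at least $4$ when there is no term $\zeta^3$. Thus $\psi(v)\wedge a'$ vanishes at $v=a$ to order at least $e$, where $e=1$ for $d=30$ and $e=2$ for $d=34$.

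The maps $\psi$ satisfying these conditions at all twelve zeros form a $\Gamma$-stable space. For two of them, $\psi_1\wedge\psi_2$ is divisible by $\phi^e$ and has degree $2(d-25)<12e$, so it is zero. Therefore all non-zero members define the same self-map of $\P^1$. This map is equivariant of degree at most $9$, so it is the identity. Then $\psi=g(v)v$, where $g$ has degree at most $8$ and vanishes at all twelve zeros of $\phi$. Hence $\psi=0$.
\end{proof}

\begin{proposition}\label{prop:two}
The pairs $(30,8)$ and $(34,9)$ are not effective for $\cH_4$.
\end{proposition}
\begin{proof}
In both cases Lemma \ref{lem:bezout} gives order at least $3$ along $\cL$. For $(30,8)$, Lemma \ref{lem:isotropic} lets us take $k=2$ in Lemma \ref{lem:cusp}. This gives $7\leq n\leq13/2$, which is impossible.

For $(34,9)$ we can first take $k=1$. The lower bound in Lemma \ref{lem:cusp} is then $13/2$, so there are no terms $\zeta^3,\bar\zeta^3$. Now Lemma \ref{lem:isotropic} lets us take $k=2$. This gives $n=15/2$, which is not an integer.
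\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H4}]
Only the lower bounds remain. The excess of $(d,m)$ is congruent to $2m$ modulo $5$, and it increases by $5$ with $d$. So \eqref{eq:CHS} and Proposition \ref{prop:sos} show that an effective pair has excess at least $0,12,4,6,8$ when $m\equiv0,1,2,3,4\pmod5$ respectively. This is the required bound, except when $m=2$, $m=8$, or $m\equiv5,7,9\pmod{10}$. The pairs $(9,2)$ and $(30,8)$ have been excluded.

It remains to exclude
$$(18+36q,\,5+10q),\qquad(26+36q,\,7+10q),\qquad(34+36q,\,9+10q),\qquad q\geq0.$$
Here $3d-10m$ equals $4+8q$, $8+8q$ and $12+8q$. The number $\ell$ of Lemma \ref{lem:fixed} is at least $2+3q$ in the first case, at least $3+3q$ in the second, and at least $4+3q$ in the third when $q\geq1$. So that lemma applies to all these pairs except $(34,9)$. Repeated division by $D$ leads either to a negative degree or to $(34,9)$, which Proposition \ref{prop:two} excludes.
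\end{proof}

\begin{remark}
For $(d,m)=(19,5)$, the sum of squares in the proof of Proposition \ref{prop:sos} must be a multiple of $hD$. The multiple is positive, since $D>0$ at the two real points used there. Thus $D$ is non-negative on $\R^4$. However, for odd $q$ the form $D^q$ is not a sum of squares of real forms, because $(18q,5q)$ is not effective. So $D$ is stubborn in the sense of \cite{BKR}.
\end{remark}

\section{Other orbits of $W(H_4)$}\label{sec:orbits}

\subsection{Orbits on the quadric}
If $h(p)=0$, then $h$ shows that $\alphahat(Z_p)\leq2$. Every orbit of $\Gamma$ on $\P^1$ has at least $12$ points, so $Z_p$ contains a $12\times12$ grid on the quadric. The curves of bidegree $(12,12)$ through this grid have no fixed component. Hence a form of degree $d$ and order at least $m$ on $Z_p$ which is not divisible by $h$ satisfies $24d\geq144m$. Factoring out powers of $h$ from an arbitrary form, we get $d\geq2m$. Thus $\alphahat(Z_p)=2$.

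\subsection{A criterion for finite generation}
From now on $p\in\Omega$. By taking norms, $\alphahat(Z_p)$ is the infimum of $\deg g/\ord_pg$ over the non-zero $g\in\C[B,C,D]$ vanishing at $p$. With new variables $u,t$, put
$$\cR=\bigoplus_{d\in2\Z,\ m\in\Z}\{g\in\C[B,C,D]:\deg g\leq d,\ \ord_pg\geq m\}\,u^{d/2}t^{-m}.$$
Then $R_p=\cR/t\cR$. The following is a variant of the usual test for generators of the Cox ring of a blow-up; compare \cite{HKL}.

\begin{lemma}\label{lem:criterion}
Let $g_1,\dots,g_s$ be non-zero, with $\deg g_i\leq d_i$ and $\ord_pg_i\geq m_i>0$. Let $\cA\subset\cR$ be generated by $u,t$ and the $g_iu^{d_i/2}t^{-m_i}$. Suppose that
$$\cA[t^{-1}]=\cR[t^{-1}],\qquad\cA[u^{-1}]=\cR[u^{-1}],\qquad\dim\cA/(u,t)\leq3.$$
Then $R_p$ is finitely generated and $\alphahat(Z_p)=\min_id_i/m_i$.
\end{lemma}
\begin{proof}
The domain $\cA$ has dimension $5$. Elements of $\cR$ are regular on its normalization outside a set of codimension at least $2$, so they lie in the normalization. Hence $\cR$ is a finite $\cA$-module. An equation of integral dependence shows that the bidegree of any non-zero bihomogeneous element of $\cR$ lies in the cone spanned by the bidegrees of the generators of $\cA$.
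\end{proof}

The first condition says that monomials in the $g_i$ span the filtration by degree. It holds whenever $B,H,T$ are among the $g_i$, with degrees $12,20,30$. This remains true after a triangular substitution, since terms of weights $1$ and $2$ have degrees at most $12$ and $24$. The second condition says that the monomials span the filtration by order, which we check with Remark \ref{rem:monomial}.

\subsection{Points outside the lines of $\cL$}
Make the substitution of Lemma \ref{lem:offlines}. For stabilizers of types $1$, $A_1$, $A_1\times A_1$, $A_2$, $A_1\times A_2$, $A_3$, the triples $(w_1,w_2,w_3)$ are
$$(1,1,1),\quad(1,1,2),\quad(1,2,2),\quad(1,2,3),\quad(2,2,3),\quad(2,3,4).$$
In each case $w_2\leq2w_1$ and $w_3\leq w_1+w_2$. By \eqref{eq:HT} and Remark \ref{rem:monomial}, the coordinates $B,H,T$ also have orders $w_1,w_2,w_3$. Lemma \ref{lem:criterion} applies to these three functions. It gives
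$$\alphahat(Z_p)=\min\{12/w_1,\ 20/w_2,\ 30/w_3\},$$
which equals $12,12,10,10,6,6$ respectively.

\subsection{Points on the lines of $\cL$}
Let $p$ lie on a line of $\cL$ and not be a root. Then $B_0=B(p)\neq0$, and $G_p$ has type $I_2(5)$ or $A_1\times I_2(5)$. By Lemma \ref{lem:onlines}, the function $4B_0D-3C^2=K-4(B-B_0)D$ has order at least $5$ at $p$. Put $\kappa=3/(4B_0)$, and replace $(B,C,D)$ by $(\kappa(B-B_0),\kappa^2C,\kappa^3D)$. By Remark \ref{rem:monomial}, the coordinates $B,C,D-C^2$ now have orders $(1,2,5)$ in type $I_2(5)$. In type $A_1\times I_2(5)$ the stabilizer fixes no tangent direction, and the orders are $(2,2,5)$.

\subsubsection*{Type $A_1\times I_2(5)$}
Take $B,H,T$ and
$$g_{40}=T+3BH-H^2=(D-C^2)+2B^2C-B^3-B^4,$$
with $(d_i,m_i)=(12,2),(20,2),(30,4),(40,5)$. Remark \ref{rem:monomial} applies to the coordinates $B,H,g_{40}$. The definition of $g_{40}$, read in degree $40$ and order $4$, gives $H^2=0$ in $\cA/(u,t)$. So Lemma \ref{lem:criterion} applies, and $\alphahat(Z_p)=6$.

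\subsubsection*{Type $I_2(5)$}
We use $B,H,T,D$, with $(d_i,m_i)=(12,1),(20,2),(30,3),(36,4)$, and three further functions. For each of them the first expression below shows the degree and the second shows the order:
$$\renewcommand\arraystretch{1.25}\begin{array}{c|l}
(44,5)&g_{44}=BT+B^2H-H^2+D=(D-C^2)+BD\\
(54,6)&g_{54}=B^2T-4BH^2-HT+BD=Bg_{44}-HD\\
(60,7)&g_{60}=T^2+4H^3-D(B^2+4H)=D^2-6BCD+4B^3D+(3B^2-4C)(D-C^2)
\end{array}$$
The second condition of Lemma \ref{lem:criterion} holds because $C=H+B^2$ and $D-C^2=g_{44}-BD$. For the third we use five identities, each read in the indicated degree and order:
$$\renewcommand\arraystretch{1.25}\begin{array}{l|c|l}
\text{identity}&(d,m)&\text{consequence in }\cA/(u,t)\\\hline
D=B^3+3BH+T&(36,3)&B^3=0\\
g_{54}=Bg_{44}-HD&(56,6)&HD=Bg_{44}\\
g_{60}=T^2+4H^3-D(B^2+4H)&(60,6)&T^2+4H^3=B^2D\\
Tg_{44}-Hg_{54}=Bg_{60}+D^2&(74,8)&Tg_{44}=Hg_{54}\\
g_{54}^2+4Hg_{44}^2+(g_{44}-BD)g_{60}=D^3&(108,12)&g_{54}^2+4Hg_{44}^2-BDg_{60}=D^3
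\end{array}$$
The last two are verified by expanding in $B,H,T$. On the variety of $\cA/(u,t)$ we therefore have $B=0$. Where $H\neq0$, we have $D=0$, and $T,g_{54}$ are determined up to finitely many choices by $H,g_{44}$. Where $H=0$, we have $T=0$ and $g_{54}^2=D^3$. Both parts have dimension at most $3$.

By Lemma \ref{lem:criterion}, $R_p$ is finitely generated and $\alphahat(Z_p)=60/7$. The case of a root is \eqref{eq:CHS} together with Theorem \ref{thm:CHS}. This completes the proof of Theorem \ref{thm:orbits}.

\end{document}
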